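# Asymptotic Bayes-optimality under sparsity for dependent Gaussian test statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Chakrabarti, Frommlet and Ghosh proved that, for independent test statistics, the Benjamini–Hochberg procedure (BH) at suitable levels is asymptotically Bayes optimal under sparsity (ABOS). We replace independence by a general known correlation matrix $\Sigma$. Let $p$ be the proportion of signals. If the smallest eigenvalue of $\Sigma$ and the ratio of losses are both $p^{o(1)}$, we show that the asymptotic risk of the Bayes oracle depends on $\Sigma$ only through the diagonal of $\Sigma^{-1}$. This fails if either quantity is allowed to be a fixed power of $p$, however small. The oracle risk is attained by a two-step rule that adapts to the unknown sparsity and coincides with BH when $\Sigma=I$. For $p\propto m^{-\beta}$, $0<\beta\le1$, a constant loss ratio and eigenvalues bounded away from zero, its relative excess risk is $O(1/\log m)$.

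We also determine when BH itself is ABOS. Under independence we give a necessary and sufficient condition with no restriction on the level, the losses or the expected number of signals. Under dependence, BH can be ABOS only if the spectrum of $\Sigma$ concentrates at one.

*Key words:* multiple testing, FDR, Bayes oracle, asymptotic optimality, dependence.

## 1. Introduction

When a few signals are sought among $m$ tests, it is natural to compare a procedure with the Bayes oracle, the best rule for a statistician who knows the frequency and the size of the signals. Bogdan, Chakrabarti, Frommlet and Ghosh [1] call a procedure ABOS if the ratio of its Bayes risk to that of the oracle tends to one. Their main result, Theorem 5.2 of [1], gives sufficient conditions for the procedure of Benjamini and Hochberg [2] to be ABOS. It assumes independent statistics, an expected number of signals bounded away from zero, and levels bounded away from one. They left dependence as an open problem, expecting BH to remain optimal under certain dependence structures.

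Under independence the theory has since been extended to other distributions of effects [3] and to a step-down procedure [4]. Neuvial and Roquain [5] obtained rates of convergence, in particular $1/\log m$ in the model of [1]. Under dependence, the ABOS theorems known to us concern a single common factor. Roy and Bhandari [6] treat exchangeable statistics. Ghosh and Chakrabarti [7], in the closest earlier work, find the oracle risk for a known one-factor covariance with heterogeneous loadings. They also prove ABOS of several rules based on residuals, including a version of BH. For general covariances, [8] provides admissibility results and simulations.

In this paper $\Sigma$ has no prescribed structure and its largest eigenvalue is unrestricted. We find the oracle risk, construct a rule that attains it, and show that our condition on the smallest eigenvalue cannot be relaxed. The results cover the covariance matrices of [7], models with any number of factors and idiosyncratic variances bounded below, and stationary sequences of short or long memory with spectral density bounded below. For BH itself the answer is largely negative. For instance, it is not ABOS at any level for any fixed stationary noise sequence other than white noise.

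Several ingredients come from earlier work. Our residuals are the first-stage statistics of Cohen, Sackrowitz and Xu [9], and they are closely related to the innovated statistics of Hall and Jin [10]. Screening followed by cleaning is used in [11, 12], where the Hamming risk of variable selection is found up to logarithmic factors. ABOS requires the leading constant. Our control of false discoveries rests on an inequality of Chen, Dafnis and Paouris [13], which takes over the role played in [1] by the formulas of Finner and Roters [14].

Section 2 sets out the model. Section 3 treats the oracle risk and Section 4 the two-step rule. Section 5 is devoted to BH, and Section 6 discusses what remains open. The longer proofs are in Section 7.

## 2. Statistical model and asymptotic framework

We observe
$$X=\mu+\varepsilon\in\mathbb R^m,\qquad \varepsilon\sim N(0,\Sigma),\qquad \mu_i=\nu_i\sqrt u\,\xi_i .$$
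Here $\Sigma$ is a positive definite correlation matrix, the $\nu_i$ are Bernoulli$(p)$, the $\xi_i$ are standard normal, and $\varepsilon$ and all the $\nu_i,\xi_i$ are independent. We test $H_{0i}:\nu_i=0$ for $i=1,\dots,m$. For $\Sigma=I$ this is the model of [1], scaled to unit null variance.

A false discovery costs $\delta_0$ and a missed signal costs $\delta_A$. If $V$ and $T$ count these errors, the risk is $R=\delta_0EV+\delta_AET$. We use the notation
$$\delta=\frac{\delta_0}{\delta_A},\qquad L=\log\frac{(1-p)\delta}{p},\qquad \bar R=\frac{R}{mp\delta_A}=\frac{\delta EV+ET}{mp}.$$
The oracle risk $R_{\rm opt}$ is the minimum of $R$ over all rules based on the whole vector $X$. A rule is ABOS if $R/R_{\rm opt}\to1$.

Put $\Omega=\Sigma^{-1}$, $\omega_i=\Omega_{ii}$ and $\Lambda=\|\Omega\|$, the operator norm. Then $1/\omega_i$ is the variance of $\varepsilon_i$ given the other errors, and $1\le\omega_i\le\Lambda$.

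For a standard normal $Z$ let $\Psi(t)=P(|Z|\ge t)$ and $G(x)=P(Z^2\le x)=2\Phi(\sqrt x)-1$. The function $G$ is strictly increasing and concave. Given a level $\alpha\in(0,1)$, define $t_k$ by $\Psi(t_k)=\alpha k/m$, with $t_0=\infty$. BH applied to statistics $Y_1,\dots,Y_m$ finds the largest integer $\hat k$ such that at least $\hat k$ of the $|Y_i|$ are at least $t_{\hat k}$, and rejects the corresponding $\hat k$ hypotheses. Unless stated otherwise, BH is applied to $X$.

### 2.1. The asymptotic framework

All parameters may depend on $m$, and $m\to\infty$.

**Assumption (A).** $p\to0$, $u\to\infty$ and $2L/u\to C\in(0,\infty)$.

This is equivalent to Assumption (A) of [1]. For dependent statistics we use two further conditions.

**Assumption (B).** $\liminf mp>0$ and $\log\delta=o(\log p)$.

**Assumption (E).** $\log\Lambda=o(\log p)$.

The condition on $\delta$ is the "generic situation" of [1]. Under (A) and (B) we have $L\sim\log(1/p)$, and $u$, $L$ and $\delta$ are $p^{o(1)}$. Under (E), so is $\Lambda$. All $O$ and $o$ terms are uniform in the indices of the hypotheses.

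**Remark 2.1.** In [1], null effects may have variance $\sigma_0^2>0$, which is added to the error variance $\sigma_\varepsilon^2$. If the errors have correlation matrix $\Sigma_\varepsilon$, then $\Sigma=(\sigma_\varepsilon^2\Sigma_\varepsilon+\sigma_0^2I)/(\sigma_\varepsilon^2+\sigma_0^2)$. Thus, when $\sigma_\varepsilon/\sigma_0$ is bounded, (E) holds for every $\Sigma_\varepsilon$.

## 3. The Bayes risk under dependence

The standardized residual of $X_i$ given the other coordinates is
$$W_i=\frac{(\Omega X)_i}{\sqrt{\omega_i}}=\sqrt{\omega_i}\,\mu_i+\Delta_i+Z_i,\qquad 
\Delta_i=\sum_{j\ne i}\frac{\Omega_{ij}\mu_j}{\sqrt{\omega_i}},\qquad Z_i=\frac{(\Omega\varepsilon)_i}{\sqrt{\omega_i}}.$$
The $Z_i$ are standard normal with correlations $r_{ij}=\Omega_{ij}/\sqrt{\omega_i\omega_j}$. Define
$$c_i^2=\Big(1+\frac1{u\omega_i}\Big)\big(2L+\log(1+u\omega_i)\big),\qquad g_i=G\Big(\frac{c_i^2}{1+u\omega_i}\Big).$$

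**Lemma 3.1.** *Under (A), for every $\Sigma$, we have $\bar R_{\rm opt}\ge m^{-1}\sum_ig_i$ for large $m$, and $g_i=G(C/\omega_i)+o(1)$.*

*Proof.* In the $i$th test, reveal all $\mu_j$ with $j\ne i$. This cannot increase the Bayes risk. The statistic $W_i-\Delta_i$ is then sufficient, and its law given $\nu_i$ is $N(0,1+\nu_iu\omega_i)$. The Bayes test rejects when its square exceeds $c_i^2$, so its type II error probability is $g_i$. Finally,
$$\Big|\frac{c_i^2}{1+u\omega_i}-\frac C{\omega_i}\Big|\le\Big|\frac{2L}u-C\Big|+\frac{\log(1+u)}u\to0,$$
and $G$ is uniformly continuous. ∎

Although one signal can distort many residuals, this lower bound is attained.

**Theorem 3.1.** *Under (A), (B) and (E),*
$$R_{\rm opt}=mp\,\delta_A\Big\{\frac1m\sum_{i=1}^m\Big(2\Phi\big(\sqrt{C/\omega_i}\big)-1\Big)+o(1)\Big\}.\tag{3.1}$$

The proof is in Section 7.2. For $\Sigma=I$ we recover the formula of Theorem 3.1 of [1]. For autoregressive noise, $\Sigma_{ij}=\rho^{|i-j|}$, the constant $C$ in that formula is replaced by $C(1-\rho^2)/(1+\rho^2)$.

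It is natural to ask whether (3.1) holds for all $\Sigma$ and all losses. It does not.

**Proposition 3.1.** *For each $\gamma\in(0,1)$ there are sequences satisfying (A) and $mp\ge1$, with bounded $\omega_i$, for which (3.1) fails. They can be chosen so that either*

*(a) $\delta=1$ and $\Lambda=p^{-\gamma+o(1)}$, or*

*(b) $\Lambda$ is bounded and $\log\delta=\gamma L$.*

*Proof.* Take $M=\lceil p^{-\gamma}\rceil$ in case (a) and $M=2$ in case (b), and let $m$ be a multiple of $M$. Put $\lambda=4/\gamma$ and $b=1-\lambda/(1+\lambda M)\in(1/2,1)$. Let $\Omega$ be block diagonal with $M\times M$ blocks $b(I+\lambda\mathbf 1\mathbf 1^\top)$. Then $\Sigma$ has unit diagonal, $\Lambda=b(1+\lambda M)$, and $\omega_i=b(1+\lambda)>2/\gamma+1/2$.

Within a block, $X$ can be generated as $b\,\Omega^{-1}(Y+\lambda U\mathbf 1)$, where $Y=\mu+b^{-1/2}\zeta$, $U=\mathbf 1^\top\mu+(b\lambda)^{-1/2}\zeta_0$, and $\zeta,\zeta_0$ are independent standard normal. So the Bayes risk can only decrease if we observe $Y$, the sum $x=\mathbf 1^\top\mu$ and the number of signals in the block.

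Given $\nu_i=1$, there is no other signal in the block with probability tending to one. Then $x=\mu_i$, and the posterior probability that the signal is at position $l$ is proportional to $e^{bxY_l}$. The Bayes rule can reject $H_{0i}$ only if
$$bx(Y_i-Y_l)\ge\log\delta\quad\text{for every other }l\text{ in the block}.\tag{3.2}$$
Suppose $x^2\le(1-\eta)\gamma L$ for a fixed $\eta>0$. In case (a), $\operatorname{sign}(x)Y_i=|x|+O_P(1)$, whereas $\max_{l\neq i}\operatorname{sign}(x)Y_l=(1+o_P(1))\sqrt{2\gamma L}$. In case (b), the left side of (3.2) is at most $x^2+O_P(\sqrt L)$. In both cases (3.2) fails with probability tending to one. Letting $\eta\to0$ gives $\liminf\bar R_{\rm opt}\ge G(\gamma C/2)$. This exceeds $G\big(C/(2/\gamma+1/2)\big)\ge G(C/\omega_i)$. ∎

## 4. ABOS of a two-step Benjamini–Hochberg procedure

A signal at $j$ shifts $W_i$ by $\Omega_{ij}\mu_j/\sqrt{\omega_i}$. This shift can have the same order as the rejection threshold and produce a false discovery. We guard against it by checking that no discovery depends on a single other observation.

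For $j\ne i$, let $W_i^{(j)}$ be the residual of $X_i$ computed after deleting $X_j$ from the data. By block inversion,
$$W_i^{(j)}=\frac{W_i-r_{ij}W_j}{\sqrt{1-r_{ij}^2}}.\tag{4.1}$$

**Definition.** The *two-step rule* at level $\alpha$ proceeds as follows.

1. Apply BH at level $\alpha$ to $W_1,\dots,W_m$.
2. Retain a rejection of $H_{0i}$ only if $\Psi(|W_i^{(j)}|)\le\alpha$ for all $j\ne i$.

The rule uses neither $p$ nor $u$, and its second step has no multiplicity correction. For $\Sigma=I$ the second step removes nothing, and the rule is BH.

**Theorem 4.1.** *Assume (A), (B) and (E), and let $\limsup\alpha<1$ and $\log\alpha=o(\log p)$. Then the two-step rule satisfies*
$$\bar R-\bar R_{\rm opt}=O\Big(\alpha\delta\Lambda+\frac{1+\log_+\{1/(\alpha\delta L)\}}{L}+\chi\Big),\qquad \chi=\sqrt{\frac{\log(\Lambda L/\alpha)}{L}}.\tag{4.2}$$
*If $\Lambda$ is bounded, $\chi$ can be omitted. In particular, the rule is ABOS if $\alpha\delta\Lambda\to0$ and $\liminf m^{-1}\sum_i1/\omega_i>0$.*

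The proof is in Section 7. The last condition says that the power of the oracle does not tend to one, as does the condition $C>0$ in [1]. It is automatic when $\Lambda$ is bounded.

**Corollary 4.1.** *Assume (A). Let $p\propto m^{-\beta}$ with $0<\beta\le1$, let $\delta$ be constant, and let the eigenvalues of $\Sigma$ be bounded away from zero. Then the two-step rule at level $\alpha=1/\log m$ satisfies*
$$R/R_{\rm opt}=1+O(1/\log m).$$

This is immediate from (4.2). Thus the rate obtained in [5] under independence holds for all such correlation matrices.

## 5. ABOS of the classical Benjamini–Hochberg procedure

### 5.1. Independent statistics

Here Assumption (B) is not needed, and the levels are arbitrary.

**Theorem 5.1.** *Let $\Sigma=I$ and assume (A). For any levels $\alpha\in(0,1)$, put*
$$\kappa=\frac{\alpha\delta}{1-\alpha}\Big(1+\frac1{(1-\alpha)mp}\Big).$$
*BH is ABOS if and only if $\kappa\to0$ and $\log\kappa=o(L)$.*

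*Proof.* Write $\eta=1-\alpha$, $k^*=mp/\eta+1/\eta^2$ and $z^*=\alpha k^*/m$. Then $e^Lz^*=(1-p)\kappa$.

*Step 1: a criterion.* Let $k'$ be the number of rejections when the first p-value is replaced by zero, and let $\Theta=\alpha k'/m$. BH rejects $H_{01}$ exactly when $\Psi(|X_1|)\le\Theta$, and $\Theta$ is independent of $(X_1,\nu_1)$. Hence
$$\bar R=e^LE\Theta+E\,G\big(\Psi^{-1}(\Theta)^2/(1+u)\big).$$
By Theorem 3.1 of [1], $\bar R_{\rm opt}\to G(C)$. If $\bar R$ is bounded, Markov's inequality gives $\log(1/\Theta)\ge(1-o_P(1))L$. Since $\Psi^{-1}(z)^2\sim2\log(1/z)$ as $z\to0$, the second term is then at least $G(C)-o(1)$. Therefore BH is ABOS if and only if
$$e^LE\Theta\to0\quad\text{and}\quad L^{-1}\log(1/\Theta)\to1\text{ in probability}.\tag{5.1}$$

*Step 2: $E\Theta\le z^*$.* Let $e(n)$ be the expected number of rejections when $n$ p-values are zero and the others are independent and uniform. The identity used in Step 1 gives $e(n)\le n+\alpha e(n+1)$ for $n<m$, and $e(m)=m$. By downward induction, $e(n)\le n/\eta+\alpha/\eta^2$, a bound of the type found in [1, 14]. Replacing the nonnull p-values by zero now gives
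$$Ek'\le(1+mp)/\eta+\alpha/\eta^2=k^*.$$

*Step 3: if $z^*\ge e^{-2L}$, then $\Theta/\min(z^*,1/2)$ is bounded away from zero in probability.* For large $m$, $k^*>m$ implies $\alpha>1/2$. So it suffices to bound $k'/\min(k^*,m)$ away from zero. Passing to subsequences, we distinguish two cases.

Suppose first that $\eta mp$ is bounded, so that $k^*=O(\eta^{-2})$. We have $k'\ge1$, and $k'$ is stochastically larger than the number $k^0$ of rejections among $m$ independent uniform p-values. It is known [14] that
$$P(k^0=j)=\frac{\eta}{1-\alpha j/m}\,P\{\mathrm{Bin}(m,\alpha j/m)=j\}.$$
(Condition on exactly $j$ p-values being at most $\alpha j/m$, and apply the identity of Simes [15] to the others.) For $j\le m/2$ the binomial probability is $O((j+1)^{-1/2})$, by Stirling's formula. Thus $P(k^0\le x)=O(\eta\sqrt x)$ for $1\le x\le m/2$. Taking $x$ to be a small multiple of $\min(\eta^{-2},m)$ proves the claim.

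Suppose next that $\eta mp\to\infty$, so that $k^*\sim mp/\eta$. Put $w=\Psi(2\sqrt C)$ and $k=\lceil(w/8)\min(mp/\eta,m)\rceil$. For large $m$ we have $\alpha k/m\ge e^{-3L}$, so a nonnull p-value is at most $\alpha k/m$ with probability at least $w$. The number of p-values at most $\alpha k/m$ is therefore binomial with mean at least
$$k-(\eta+p)k+wmp\ge k+wmp/2.$$
By Chebyshev's inequality, this number is less than $k$ with probability at most $(k+wmp/2)/(wmp/2)^2\to0$. Hence $P(k'\ge k)\to1$.

*Step 4.* If $\kappa\to0$ and $\log\kappa=o(L)$, then Steps 2 and 3 give (5.1). Conversely, (5.1) and Step 2 give $\log\kappa\ge-o(L)$. Step 3 then applies and shows that $e^L\min(z^*,1/2)\to0$, so $\kappa\to0$. ∎

**Remark 5.1.** If $\liminf mp>0$ and $\limsup\alpha<1$, then $\kappa\asymp\alpha\delta$, and the condition reduces to that of Theorem 5.2 of [1]. That condition is therefore also necessary.

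Outside this range it is not the right condition. For $p=1/m$, $1-\alpha=m^{-1/4}$ and $\delta=m^{-1/4}/\log m$, the oracle rule with Bayesian FDR $\alpha$ is ABOS by Theorem 4.1 of [1], but $\kappa\to\infty$. For $\delta=1$ and $p=m^{-\beta}$ with $\beta>1$, ABOS requires $\alpha=m^{1-\beta+o(1)}$. So the adaptivity of BH ends exactly at $\beta=1$.

### 5.2. Dependent statistics

Let $e_0(\alpha)$ be the expected number of rejections by BH under the global null, that is, when $X=\varepsilon$. Consider the conditions
$$\alpha\delta\to0\quad\text{and}\quad\log\alpha=o(\log p),\tag{5.2}$$
$$\frac1m\sum_{i=1}^m\frac1{\omega_i}\to1.\tag{5.3}$$

**Theorem 5.2.** *Assume (A) and (B). Let $\Sigma$ be arbitrary and fix $b>1$.*

*(i) If (5.2) and (5.3) hold, $b\alpha<1$ and $\delta e_0(b\alpha)=o(mp)$, then BH at level $\alpha$ is ABOS.*

*(ii) If BH at level $\alpha$ is ABOS, then (5.2) holds, $\delta e_0(\alpha/b)=o(mp)$, and $m^{-1}\operatorname{tr}|\Sigma-I|\to0$. Under (E), condition (5.3) holds as well.*

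The quantity $e_0$ can be bounded through the spectrum.

**Proposition 5.1.** *For each $a_0<1$ there is a constant $A$ with the following properties.*

*(i) $e_0(\alpha)\le A\alpha\|\Sigma\|$ for all $\Sigma$ and all $\alpha\le a_0$.*

*(ii) Let $\Sigma=\Sigma'+\Sigma''$ with both terms positive semidefinite, $\|\Sigma'\|\le K$, and $\max_i\Sigma''_{ii}\le d\le1/100$. If $L\ge1$ and $a=\alpha e^{10\sqrt d\,L}\le a_0$, then $e_0(\alpha)\le A(aK+me^{-3L})$.*

Both results are proved in Section 7. The order in (i) is sharp: in the limiting case of $m/K$ independent blocks of $K$ identical coordinates, $e_0(\alpha)\ge\alpha K$.

**Corollary 5.1.** *Assume (A), (B) and (E).*

*(a) If $\|\Sigma\|=O(mp)$ and $\limsup\alpha<1$, then BH is ABOS if and only if (5.2) and (5.3) hold.*

*(b) BH is ABOS for some sequence of levels if and only if (5.3) holds and $\delta e_0(\alpha')=o(mp)$ for some levels $\alpha'$ with $\log\alpha'=o(\log p)$.*

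*(c) If $\omega_1=\dots=\omega_m$, then BH is ABOS for some sequence of levels if and only if $\omega_1\to1$.*

*Proof.* In each case necessity follows from Theorem 5.2(ii). For sufficiency we use Theorem 5.2(i).

In (a), choose $b$ with $\limsup b\alpha<1$ and apply Proposition 5.1(i). In (b), take $b=2$ and $\alpha=\min\{\alpha'/2,1/(\delta L)\}$.

In (c), let $\Sigma''=(\Sigma-2I)_+$, so that $\|\Sigma'\|\le2$. Since $(\lambda-2)_+\le\lambda+\lambda^{-1}-2$ for $\lambda>0$, we may take $d=\omega_1-1$. Now apply Proposition 5.1(ii) at level $2\alpha$, where $\alpha=e^{-10\sqrt d\,L}/(L\max(\delta,1))$. ∎

**Remark 5.2.** Let the noise be a fixed stationary sequence with autocorrelation $\rho_h\ne0$ at some lag $h\ge1$. Pairing $\Sigma-I$ with the matrix of the shift by $h$, which has norm one, gives $\operatorname{tr}|\Sigma-I|\ge(m-h)|\rho_h|$. So under (A) and (B), BH is not ABOS at any level, however fast the correlations decay.

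For equicorrelated noise with correlation $\rho_m\ge0$, we have $\operatorname{tr}|\Sigma-I|=2(m-1)\rho_m$ and $\omega_i\le1/(1-\rho_m)$. So BH is ABOS for some sequence of levels exactly when $\rho_m\to0$.

## 6. Discussion

Under (A), (B) and (E), dependence changes the oracle risk only by replacing the marginal noise variances with conditional ones. BH ignores this information, and it can be ABOS only when there is asymptotically none to use. The two-step rule recovers it and keeps the adaptivity of BH to the unknown sparsity.

Some questions remain open. When the smallest eigenvalue of $\Sigma$ is a power of $p$, or the loss ratio is a power of $1/p$, a signal can be easier to detect than to locate. Proposition 3.1 shows that (3.1) then fails, and we have no general formula to replace it. We also do not treat the ratio of risks when the power of the oracle tends to one. Finally, the two-step rule requires $\Sigma$ to be known, as do the rules of [7], and the effect of estimating $\Sigma$ is not studied here.

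## 7. Proofs of Theorems 3.1, 4.1 and 5.2

We use $\Psi(t)\le e^{-t^2/2}\min(1,1/t)$ for $t>0$, and
$$\Psi(t-x)\le e^{4x\sqrt L}\{\Psi(t)+e^{-4L}\}\qquad(t,x\ge0,\ L\ge1).\tag{7.1}$$
For $t\le3\sqrt L$, (7.1) follows from $-(\log\Psi)'(z)\le z+1$ for $z>0$. For larger $t$, compare with $t=3\sqrt L$.

Since $\omega_i\ge1$, the matrix $(r_{ij})$ has norm at most $\Lambda$. Moreover,
$$\sum_jr_{ij}^2\le\Lambda,\qquad \sum_jE\frac{(\Omega_{ij}\mu_j)^2}{\omega_i}=pu\frac{(\Omega^2)_{ii}}{\omega_i}\le pu\Lambda,\qquad\|\Delta\|\le\Lambda\|\mu\|.\tag{7.2}$$
The last bound holds because $\Omega$ and its diagonal part are positive semidefinite of norm at most $\Lambda$, so their difference has norm at most $\Lambda$. Deleting an observation does not increase $\Lambda$, so (7.2) also applies to the residuals $W^{(j)}$. We write $h=t_m$, so that $\Psi(h)=\alpha$.

### 7.1. The type I error component of the risk

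We need the following case of Theorem 1(i) of [13]. *If a Gaussian vector $Y$ has a correlation matrix of norm at most $K$, then for all nonnegative measurable $f_i$,*
$$E\prod_if_i(Y_i)\le\prod_i\big(Ef_i(Y_i)^K\big)^{1/K}.\tag{7.3}$$
The mean of $Y$ is arbitrary, since it can be absorbed into the $f_i$.

**Lemma 7.1.** *Let $Y$ be as in (7.3). Fix $J\subset\{1,\dots,m\}$, and put $n=m-|J|$ and $N_k=\#\{i\in J:|Y_i|\ge t_k\}$. Suppose that $EN_k\le ak+y$ for $k=1,\dots,m$, where $0<a\le a_0<1$ and $y\ge0$. Then the number $N_{\hat k}$ of rejections in $J$ made by BH applied to $Y$ satisfies*
$$EN_{\hat k}\le A\{a(n+K)+y\},$$
*where $A$ depends only on $a_0$.*

*Proof.* By (7.3), $Ee^{\theta N_k/K}\le\exp\{(e^\theta-1)EN_k/K\}$ for $\theta\geq0$. Taking $e^\theta=1/w$ shows that
$$EN_k\le wx,\ \ 0<w<1\quad\Longrightarrow\quad P(N_k\ge x)\le(we^{1-w})^{x/K}.\tag{7.4}$$

Put $a_1=(1+a_0)/2$. Choose $b>1$ with $w_0=b^2a_1<1$, and let $q=w_0e^{1-w_0}<1$. Take $k_0=A_0(n+y+K)$, with $A_0=A_0(a_0)$ so large that
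$$\bar a:=a+y/k_0\le a_1,\qquad n\le(1-1/b)k_0,\qquad k_0\ge2bK.$$
For real $x$ write $N_x=N_{\min(\lfloor x\rfloor,m)}$.

Let $x\ge k_0$. Since $\hat k\le N_{\hat k}+n$, the event $x<\hat k\le bx$ implies $N_{bx}\ge x/b$. Also $EN_{bx}\le\bar abx=w\,x/b$ with $w=b^2\bar a\le w_0$. As $we^{1-w}\le\min(ew,q)$ and $x/(bK)\ge2$, (7.4) gives
$$P(x<\hat k\le bx)\le eb^2\bar a\,q^{x/(2bK)}.$$
Summing over $x=b^lk_0$, we obtain
$$E\big[\hat k\,\mathbf 1\{\hat k>k_0\}\big]\le eb^3\bar ak_0\sum_{l\ge0}b^lq^{b^l}.$$
Finally, $N_{\hat k}\le N_{k_0}+\hat k\mathbf 1\{\hat k>k_0\}$ and $EN_{k_0}\le\bar ak_0=ak_0+y$. ∎

*Proof of Proposition 5.1.* Part (i) is Lemma 7.1 with $n=y=0$.

For (ii), write $\varepsilon=\varepsilon'+\varepsilon''$ with independent terms of covariances $\Sigma'$ and $\Sigma''$, and condition on $\varepsilon''$. The correlation matrix of $\varepsilon'$ has norm at most $2K$. Let $J=\{i:|\varepsilon''_i|\le\sqrt{6dL}\}$, so that $En\le me^{-3L}$. By (7.1), $E(N_k\mid\varepsilon'')\le ak+me^{-3L}$. Apply Lemma 7.1 and add $En$ for the rejections outside $J$. ∎

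**Lemma 7.2.** *Under the assumptions of Theorem 4.1, the two-step rule satisfies $EV\le O(\alpha\Lambda mp)+mp^{9/8+o(1)}$.*

*Proof.* Put $s=\sqrt L/2$ and
$$J=\{i:\nu_i=0,\ |\Delta_i|\le s\},\qquad n=m-|J|,\qquad n_1=\#\{i:|\Delta_i|>1/L\}.$$
These depend only on $\mu$. By (7.2), $En\le mp+mpu\Lambda/s^2=O(mp\Lambda)$ and $n_1\le L^2\Lambda^2\|\mu\|^2$. Since $E\|\mu\|^4\le3mpu^2+(mpu)^2$ and $\liminf mp>0$,
$$En_1\le mp^{1+o(1)},\qquad En_1^2\le m^2p^{2+o(1)}.$$

*Nulls in $J$.* Here we use only the first step of the rule. Given $\mu$, the vector $W$ is Gaussian with a correlation matrix of norm at most $\Lambda$, and
$$E(N_k\mid\mu)\le m\Psi(t_k-1/L)+n_1\Psi(t_k-s).$$
We bound the first term by (7.1). If $t_k\ge2s$, the second term is at most $n_1e^{-L/8}$. Otherwise $\alpha k>m\Psi(\sqrt L)$, and the second term is at most
$$n_1\le\frac{\alpha k}L+\frac{Ln_1^2}{4\alpha k}\le\frac{\alpha k}L+\frac{Ln_1^2}{m\Psi(\sqrt L)}.$$
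So for large $m$, Lemma 7.1 applies conditionally on $\mu$, with
$$a=\alpha\big(e^{4/\sqrt L}+1/L\big),\qquad y=2me^{-4L}+n_1e^{-L/8}+\frac{Ln_1^2}{m\Psi(\sqrt L)}.$$
Since $\Psi(\sqrt L)=p^{1/2+o(1)}$, we have $Ey\le mp^{9/8+o(1)}$. The expected number of rejections in $J$ therefore obeys the stated bound.

*Nulls outside $J$.* Here we use only the second step. Condition on $\nu_i=0$, and let $\mathcal E_i$ be the event that $|W_i^{(j)}|\ge h$ for all $j\ne i$. Write $\Delta_i=\sum_{j\ne i}U_j$ with $U_j=\Omega_{ij}\mu_j/\sqrt{\omega_i}$.

If $|\Delta_i|>s$, then either $\sum_jU_j^2$ or $\sum_{j\ne l}U_jU_l$ exceeds $s^2/2$. The $U_j$ are independent and centered, so by (7.2) the latter sum has second moment at most $2(pu\Lambda)^2$.

The key point is that $W_i^{(j)}$ does not involve $X_j$, and so is independent of $U_j$. Markov's inequality therefore gives
$$P(|\Delta_i|>s,\ \mathcal E_i)\le\frac2{s^2}\sum_{j\ne i}E(U_j^2)\,P(|W_i^{(j)}|\ge h)+\frac{8(pu\Lambda)^2}{s^4}.$$
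By (7.1) and (7.2),
$$P(|W_i^{(j)}|\ge h)\le\Psi(h-1/L)+L^2pu\Lambda\le2\alpha+p^{1+o(1)}.$$
Hence $P(|\Delta_i|>s,\mathcal E_i)\le O(\alpha\Lambda p)+p^{2+o(1)}$. Summing over $i$ completes the proof. ∎

### 7.2. The type II error component of the risk

In the next two lemmas, probabilities are conditional on $\nu_i=1$.

**Lemma 7.3.** *Assume (A), (B), (E) and $\log\alpha=o(\log p)$. The probability that $|W_i|<\sqrt L$ or that BH applied to $W$ does not reject $H_{0i}$ is at most*
$$g_i+O\Big(\frac{1+\log_+\{1/(\alpha\delta L)\}}L\Big).$$
*Without (E), BH applied to $X$ fails to reject $H_{0i}$ with probability at most $G(C)+o(1)$.*

*Proof.* Let $B$ be the number of $j\ne i$ with $|\mu_j|\ge4\sqrt L$. It is $\mathrm{Bin}(m-1,pw)$, where $w=\Psi(4\sqrt{L/u})$ is bounded away from zero. In particular,
$$E\frac{mp}{1+B}\le\frac1w.\tag{7.5}$$
Let $F$ count those of these $B$ indices for which $|Z_j+\Delta_j|>\sqrt L$. Since $(Z_j,\Delta_j)$ is independent of $\mu_j$, (7.2) gives
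$$EF\le p\big\{m\Psi(\sqrt L/2)+4L^{-1}\Lambda^2u(1+mp)\big\}\le mp^{9/8+o(1)}.$$
By Markov's inequality, $2F<mp^{17/16}<1+B$ outside an event of probability at most $p^{1/16+o(1)}$.

When these inequalities hold, at least $\lceil B/2\rceil$ indices $j\ne i$ have $|W_j|\ge3\sqrt L$. Moreover, $k=1+\lceil B/2\rceil$ exceeds $mp^{17/16}/2$, so $t_k\le3\sqrt L$ for large $m$. Hence BH rejects $H_{0i}$ if $|W_i|\ge t:=\max(t_k,\sqrt L)$.

The variable $W_i-\Delta_i$ is $N(0,1+u\omega_i)$ and is independent of $B$. Distinguishing whether $|\Delta_i|\le1/L$, we get
$$P(|W_i|<t)\le E\,G\Big(\frac{t^2}{1+u\omega_i}\Big)+\frac1L+L^2pu\Lambda.$$
Since $xG'(x)\le1$ and $c_i^2\ge2L$, the first term is at most $g_i+E(t^2-c_i^2)_+/(2L)$.

If $t>c_i$, then $t=t_k>\sqrt L$, and so $t^2\le2\log\{m/(\alpha k)\}-\log L$. Using $k\ge(1+B)/2$, $c_i^2\ge2L+\log u$ and $u\asymp L$, we find
$$t^2-c_i^2\le2\log\frac1{\alpha\delta L}+2\log\frac{mp}{1+B}+O(1).$$
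The first assertion now follows from (7.5).

The argument used no property of the joint law of the $Z_j$. It therefore applies to $X$, with $Z=\varepsilon$, $\Delta=0$ and $\omega_i$ replaced by $1$. This gives the second assertion. ∎

**Lemma 7.4.** *Under the assumptions of Theorem 4.1, the probability that $|W_i|\ge\sqrt L$ and $\min_{j\ne i}|W_i^{(j)}|<h$ is $O(1/L+\chi)$. It is $O(1/L)$ if $\Lambda$ is bounded.*

*Proof.* Let a tilde mark residuals computed with $\mu_i$ subtracted from $X_i$. By (7.2), each such residual is a standard normal variable plus a term of second moment at most $pu\Lambda$. Its absolute value therefore exceeds $z$ with probability at most
$$\pi(z)=e^{-z^2/8}+4pu\Lambda/z^2.$$
Take $x^2=8\log(\Lambda L)$, so that $\Lambda\pi(x)=O(1/L)$. For $x^2\ge8$ and $0<|r|\le1$ we have $\pi(x/|r|)\le r^2\pi(x)$. Also, by (7.2), at most $2\Lambda$ indices $j$ have $r_{ij}^2>1/2$. Hence, outside an event of probability at most $3\Lambda\pi(x)$,

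- $|r_{ij}\tilde W_j|\le x$ for all $j$, including $j=i$;
- $|\tilde W_i^{(j)}|\le x$ for all $j\ne i$ with $r_{ij}^2>1/2$.

By (4.1), these bounds imply $|\tilde W_i^{(j)}|\le3x$ for every $j\ne i$.

Now $W_i^{(j)}-\tilde W_i^{(j)}=\sqrt{\omega_i(1-r_{ij}^2)}\,\mu_i$. The coefficient is at least one, because its square is a diagonal entry of the inverse of a correlation matrix. Thus $\min_j|W_i^{(j)}|<h$ forces $|\mu_i|<h+3x$. Since $h^2\le2\log(1/\alpha)$, this has probability at most $(h+3x)/\sqrt u=O(\chi)$.

If $\Lambda$ is bounded, it also forces $|W_i|\le\sqrt\Lambda(h+3x)+x=o(\sqrt L)$. For large $m$ this is incompatible with $|W_i|\ge\sqrt L$. ∎

*Proof of Theorems 4.1 and 3.1.* We have $\delta p^{1/8+o(1)}=o(1/L)$. So Lemmas 7.2–7.4 bound $\bar R$ by $m^{-1}\sum_ig_i$ plus the error term in (4.2). Lemma 3.1 then gives (4.2).

By concavity, $G(C/\omega_i)\ge G(C)/\omega_i$, so
$$\bar R_{\rm opt}\ge G(C)\,\frac1m\sum_i\frac1{\omega_i}-o(1).\tag{7.6}$$
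This gives the assertion about ABOS. Finally, the choice $\alpha=1/(\Lambda L\max(\delta,1))$ makes the error term tend to zero, and (3.1) follows from Lemma 3.1. ∎

### 7.3. The classical procedure under dependence

*Proof of Theorem 5.2.* Let $S$ be the number of signals. We first show that
$$(1-o(1))\,\frac{e_0(\alpha/b)}b\le EV\le e_0(b\alpha)+\frac{b}{b-1}\,\alpha mp,\tag{7.7}$$
where the upper bound assumes $b\alpha<1$.

For the upper bound, put $k=\min\{m,\lfloor Sb/(b-1)\rfloor\}$, which is independent of $\varepsilon$. If $\hat k\le k$, then $V\le\#\{i:|\varepsilon_i|\ge t_k\}$, and this count has mean $\alpha Ek$. If $\hat k>k$, then $V\ge\hat k-S\ge\hat k/b$. In that case $V$ of the values $\Psi(|\varepsilon_i|)$ are at most $b\alpha V/m$, so BH at level $b\alpha$ applied to $\varepsilon$ makes at least $V$ rejections.

For the lower bound, condition on $\varepsilon$ and suppose that BH at level $\alpha/b$ applied to $\varepsilon$ rejects $k\geq1$ indices. By Markov's inequality, at least $k/b$ of them are null with probability at least $1-pb/(b-1)$. All of these nulls are then rejected by BH at level $\alpha$ applied to $X$. This proves (7.7).

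*Part (i).* By (7.7) and Lemma 7.3, $\bar R\le G(C)+o(1)$. By (5.3) and (7.6), which holds for every $\Sigma$, we have $\bar R_{\rm opt}\ge G(C)-o(1)$.

*Part (ii).* The risk of a fixed threshold rule based on the $|X_i|$ does not depend on $\Sigma$. So Theorem 3.1 of [1] gives $\bar R_{\rm opt}\le G(C)+o(1)$. If BH is ABOS, it follows that $\bar R\le G(C)+o(1)$, and in particular $EV=O(mp/\delta)$.

Pass to a subsequence along which $\log(1/\alpha)/L\to\zeta\in[0,\infty]$. Fix $\eta\in(0,1)$ and put $x=mpe^{\eta L}$. Since $\hat k\le V+S$, we have $P(\hat k>x)\to0$. The number of true discoveries is at most
$$\#\{i:\nu_i=1,\ |X_i|\ge t_x\}+S\,\mathbf 1\{\hat k>x\}.$$
By the Cauchy–Schwarz inequality the last term has mean $o(mp)$. Also $t_x^2/(1+u)\to(1+\zeta-\eta)C$. Letting $\eta\to0$ gives $\liminf ET/(mp)\ge G((1+\zeta)C)$. Hence $\zeta=0$, and
$$\log\alpha=o(\log p),\qquad\delta EV=o(mp),\qquad\bar R_{\rm opt}\to G(C).\tag{7.8}$$
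By (7.7), $\delta e_0(\alpha/b)=o(mp)$. Under (E), Theorem 3.1 and Jensen's inequality give (5.3).

Next we show that $\alpha\delta\to0$. Fix $i$ and let
$$B=\#\{j\ne i:|\mu_j|\ge3\sqrt L,\ \mu_j\varepsilon_j>0\}.$$
Each index counted by $B$ has $|X_j|\ge3\sqrt L$. By the symmetry of the $\mu_j$, the count $B$ is independent of $(\varepsilon,\nu_i)$, and it is $\mathrm{Bin}(m-1,pw)$ with $w$ bounded away from zero. Put $k=\lceil wmp/2\rceil$. As in (7.5), $E\{mp/(1+B)\}\le1/w$, so $P(1+B\ge k)\ge1/2$. Moreover, $t_k\le3\sqrt L$ for large $m$. A true null $H_{0i}$ is thus rejected with probability at least $\alpha k/(2m)$. Hence $EV\ge(1-p)w\alpha mp/4$, and (7.8) gives $\alpha\delta\to0$.

It remains to prove the statement about the trace. Fix $\eta\in(0,1/4]$, and put $\Gamma=\Sigma+\eta I$ and $\omega_i'=(\Gamma^{-1})_{ii}$. Adding independent $N(0,\eta I)$ noise to $X$ cannot decrease the Bayes risk, and after rescaling the resulting model satisfies (E). Theorem 3.1 and (7.8) therefore give
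$$G(C)\le m^{-1}\sum_iG(C/\omega_i')+o(1).$$
By Jensen's inequality, $\liminf m^{-1}\sum_i1/\omega_i'\ge1$. Since $1/\omega_i'\le1+\eta$, all but a fraction $\sqrt\eta+o(1)$ of the indices satisfy $\omega_i'\le1+2\sqrt\eta$. For these indices, the Cauchy–Schwarz inequality in the spectral decomposition of $\Gamma$ gives
$$\big(|\Gamma-I|_{ii}\big)^2\le\Gamma_{ii}\,(\Gamma+\Gamma^{-1}-2I)_{ii}\le4\sqrt\eta.$$
For the other indices, $|\Gamma-I|_{ii}\le3$. Thus
$$\limsup m^{-1}\operatorname{tr}|\Sigma-I|\le\eta+2\eta^{1/4}+3\sqrt\eta,$$
and $\eta$ is arbitrary. ∎
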